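\documentclass[12pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Laur}{\K(\!(1/x)\!)}
\DeclareMathOperator{\dens}{dens}

\title[Factorial series at irrational algebraic points]{Global relations between factorial series at irrational algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The algebraic independence theory of $p$-adic hypergeometric series requires rational parameters. We remove this restriction for one lower parameter of ${}_{q+1}F_q$, by proving a theorem of Siegel--Shidlovski\u\i--Beukers type for difference equations. It concerns factorial series $\sum_{n} a_n\, n!/(x(x+1)\cdots(x+n))$ with coefficients of geometric height, evaluated at an irrational algebraic number $x=\lambda$. Any polynomial relation between their $v$-adic values that holds for a set of valuations of positive density comes from a relation between the functions. For linear forms we also give a lower bound at a prime in a prescribed interval. In particular, the sums $\sum_n n!\,\alpha^n/(\lambda)_n$, for algebraic $\alpha\neq0,1$, satisfy no global algebraic relation.
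\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be an irrational element of a number field $\K$, and put $(x)_n=x(x+1)\cdots(x+n-1)$. At a point $t\in\K\setminus\{0\}$, the hypergeometric series
\begin{equation}\label{G}
G(t):={}_2F_1(1,1;\lambda\mid t)=\sum_{n=0}^\infty\frac{n!}{(\lambda)_n}\,t^n
\end{equation}
converges for a positive proportion of the non-Archimedean valuations $v$ of $\K$. Up to finitely many exceptions, these are the $v$ for which $\lambda$ is not congruent to a rational integer. We denote the sum by $G_v(t)$. A polynomial relation between such sums is \emph{global} if it holds at every $v$ where they converge. One example is $G_v(1)=(\lambda-1)/(\lambda-2)$. The problem is to find all the global relations.

The notion is due to Bombieri \cite{Bombieri}, who studied it for $G$-functions. For $F$-series, of which Euler's series $\sum n!\,t^n$ is the simplest, Chirski\u\i\ \cite{Chirskii1990} solved the problem by the method of Siegel and Shidlovski\u\i\ \cite{Shidlovskii}. Andr\'e \cite{Andre} found a second approach, and Bertrand, Chirski\u\i\ and Yebbou \cite{BCY} made the estimates effective. For Euler's series, Matala-aho and Zudilin \cite{MZ} and Sepp\"al\"a \cite{Seppala} excluded linear relations that hold only on a large enough collection of valuations.

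Among hypergeometric series, this theory covers those with rational parameters. An irrational parameter brings large primes into the coefficients, and Siegel's lemma then produces auxiliary polynomials that are too large. This is the phenomenon behind Galochkin's criterion \cite{Galochkin} for a hypergeometric series to be an $E$-function. For instance, the height of the $n$th coefficient of \eqref{G} grows like a power of $n!$. Chirski\u\i\ \cite{Chirskii2014} proved non-vanishing theorems for certain series with irrational parameters, but the results of this kind known to us concern linear forms. As far as we know, it was open even whether $G_v(2)$ can be a root of one fixed non-zero polynomial for all $v$.

We solve the problem for \eqref{G} and for a large class of similar series. The idea is to keep $t$ fixed and to take the parameter as the variable. The series then becomes a factorial series in the sense of \cite{Norlund}. Its coefficients have geometric height, it satisfies a difference equation, and $\lambda$ is only the point of evaluation. Theorem~\ref{main} states that a relation between values of such series lifts to a functional relation, provided that it holds for a set of valuations of positive density. This is a counterpart of Beukers' theorem \cite{Beukers2006} on $E$-functions. Theorem~\ref{lower} gives a lower bound for linear forms.

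Factorial series were used by Beukers \cite{Beukers2008} to prove the irrationality of some $p$-adic Hurwitz zeta values; see \cite{KP} for recent work on their linear independence. There the argument is rational and the gain comes from one prime in its denominator. Here the irrationality of $\lambda$ makes a positive proportion of all primes contribute, and this is what allows relations of any degree to be treated. On the other hand, we prove nothing about a single prescribed prime, or about series with an irrational upper parameter.

The results and the plan of the proofs are in Section~\ref{sec:results}. Section~\ref{sec:examples} applies them to \eqref{G}, to Lerch and Hurwitz zeta values, to Gauss's series, and to the sum
$$
\sum_{n=0}^\infty\frac{(2n)!}{(1^2+1)(2^2+1)\cdots(n^2+1)}\in\Z_p,\qquad p\equiv3\pmod 4.
$$

\section{Preliminaries: Valuations and factorial series}

\subsection{Valuations}

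We write $\Z_\K$ for the ring of integers of $\K$, and $V_0$ and $V_\infty$ for its sets of non-Archimedean and Archimedean valuations. The letter $p$ denotes the place of $\Q$ below $v$, and $|\cdot|_v$ extends the usual $|\cdot|_p$. For a vector or a matrix, $|\cdot|_v$ is the maximum over the entries. With the weights $n_v=[\K_v:\Q_p]/[\K:\Q]$ we have $\sum_{v|p}n_v=1$, and the product formula reads
\begin{equation}\label{product}
\sum_v n_v\log|a|_v=0,\qquad a\in\K\setminus\{0\}.
\end{equation}

For $V\subseteq V_0$ we put
$$
M(V,X)=\sum_{v\in V,\ p\le X}n_v\frac{\log p}{p},\qquad
\dens V=\limsup_{X\to\infty}\frac{M(V,X)}{\log X}.
$$
Fix $\lambda\in\K\setminus\Q$ and let
$$
V_\lambda=\{v\in V_0 : |\lambda+k|_v=1\text{ for all }k\in\Z\},\qquad
\delta=1-\frac1{[\Q(\lambda):\Q]}.
$$
For all but finitely many $v$, the prime of $\Q(\lambda)$ below $v$ is unramified and its residue field is generated by $\lambda$. For such $v$, either that prime has degree one and $\lambda\in\Z_p$, or $v\in V_\lambda$. Mertens' theorem for $\Q$ and for $\Q(\lambda)$ (see \cite{Rosen}) therefore gives
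\begin{equation}\label{mertens}
M(V_\lambda,X)=\delta\log X+O(1).
\end{equation}

\subsection{Factorial series}

We work in the field $\Laur$, where $\deg$ denotes the highest exponent of $x$. The degree of a vector is the largest degree of an entry. Let $\sigma$ be the automorphism $f(x)\mapsto f(x+1)$, and put
$$
\pi_j=\frac{(x)_j}{j!},\qquad \eps_n=\frac{n!}{(x)_{n+1}},\qquad j,n\ge0.
$$
Since $\deg\pi_j=j$ and $\deg\eps_n=-n-1$, every element of $\Laur$ has a unique expansion in these functions. We have $\eps_{n+1}=(1-\sigma)\eps_n$. The operator $1-\sigma$ lowers degrees, so the binomial series gives
\begin{equation}\label{shift}
\sigma^h\eps_n=\sum_{i\ge0}(-1)^i\binom hi\eps_{n+i},\qquad h\in\Z.
\end{equation}
Let $L(n)=\operatorname{lcm}(1,\ldots,n)=e^{O(n)}$, and put
$$
\gamma_{n,l}=\frac{n!\,l!}{(n+l+1)!}=\int_0^1t^n(1-t)^l\,dt.
$$
Expanding the integrand shows that $L(n+l+1)\gamma_{n,l}\in\Z$.

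We call a series
$$
f=a+\sum_{n=0}^\infty a_n\eps_n,\qquad a,a_n\in\K,
$$
\emph{arithmetic} if there is a positive integer $c$ such that, for all $n\ge0$,
\begin{equation}\label{arith}
|a_n|_v\le c^{n+1}\quad(v\in V_\infty),\qquad d_na_n\in\Z_\K,\quad\text{where } d_n=c^{n+1}L(c(n+1))^c.
\end{equation}
Any multiple of $c$ will do as well, so finitely many arithmetic series have a common $c$.

\begin{lemma}\label{ring}
The arithmetic series form a $\K$-algebra which is stable under $\sigma$ and $d/dx$.
\end{lemma}

\begin{proof}
Linear combinations and $\sigma$ present no difficulty. By Taylor's formula,
$$
\frac{d}{dx}=\log\sigma=-\sum_{k\ge1}\frac{(1-\sigma)^k}{k}.
$$
Hence the coefficient of $\eps_n$ in $f'$ is $-\sum_{k=1}^na_{n-k}/k$, and $f'$ is arithmetic.

For products, \eqref{shift} with $h=-n-1$ gives $\eps_k=\sum_i\binom{n+i}{i}\sigma^{n+1}\eps_{k+i}$. Also $\eps_n\cdot\sigma^{n+1}\eps_l=\gamma_{n,l}\,\eps_{n+l+1}$. We obtain the classical formula
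\begin{equation}\label{mult}
\eps_k\eps_n=\sum_{i\ge0}\binom{n+i}{i}\gamma_{n,k+i}\,\eps_{n+k+i+1}.
\end{equation}
The coefficient of $\eps_N$ here lies in $[0,1]$, has denominator dividing $L(N)$, and vanishes unless $k+n<N$. Take two series without constant term that satisfy \eqref{arith}. The coefficient of $\eps_N$ in their product then has conjugates at most $N^2c^{N+1}$ in modulus, and denominator dividing $d_N^2L(N)$. So \eqref{arith} holds with a suitable multiple of $c$.
\end{proof}

\subsection{Values}

Let $v\in V_\lambda$. For $f\in\Laur$, let $N_v(f)\in[0,\infty]$ be the supremum of the $v$-adic absolute values of its Laurent coefficients. This norm is ultrametric, submultiplicative and invariant under $\sigma$. Let $\mathcal R=\K[x,(x+k)^{-1}:k\in\Z]$, and let $\mathcal H_v$ be the closure of $\mathcal R$ in $\Laur$ with respect to $N_v$. It is a $\sigma$-stable ring.

\begin{lemma}\label{values}
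For each $h\in\Z$, evaluation at $\lambda+h$ extends from $\mathcal R$ to a homomorphism of $\K$-algebras $\mathcal H_v\to\K_v$, written $f\mapsto f_v(\lambda+h)$. It satisfies
$$
|f_v(\lambda+h)|_v\le N_v(f),\qquad(\sigma^hf)_v(\lambda)=f_v(\lambda+h).
$$
\end{lemma}

\begin{proof}
Write an element of $\mathcal R$ as $P/Q$, where $P\in\K[x]$ and $Q$ is a product of factors $x+k$. Both $Q$ and $1/Q$ have integer Laurent coefficients, so $N_v(P/Q)=N_v(P)$. As $v\in V_\lambda$, we have $|Q(\lambda+h)|_v=1$ and $|P(\lambda+h)|_v\le N_v(P)$. This proves the inequality on $\mathcal R$, and everything extends by continuity.
\end{proof}

The proof also shows that $N_v(\eps_n)=|n!|_v$. If $f$ satisfies \eqref{arith} and $p\nmid c$, then
\begin{equation}\label{coeff}
|a_n|_v\le(c(n+1))^c.
\end{equation}
Hence $N_v(a_n\eps_n)\to0$, so that $f\in\mathcal H_v$ and
$$
f_v(\lambda)=a+\sum_{n=0}^\infty\frac{a_n\,n!}{(\lambda)_{n+1}}.
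$$
Whenever we speak of values of arithmetic series, the finitely many $v$ with $p\mid c$ are left out. This does not affect densities.

\section{Results}\label{sec:results}

Let $f=(f_1,\ldots,f_m)^T$ be a vector of arithmetic series such that
\begin{equation}\label{system}
f(x+1)=A(x)f(x),\qquad A\in\mathrm{GL}_m(\K(x)).
\end{equation}
We say that $\lambda$ is \emph{regular} if none of $\lambda,\lambda+1,\lambda+2,\ldots$ is a pole of $A$ or $A^{-1}$.

\begin{theorem}\label{main}
Let $\lambda\in\K\setminus\Q$ be regular, and let $Q\in\K[Y_1,\ldots,Y_m]$ have total degree $e$. Suppose that
$$
Q\bigl(f_{1,v}(\lambda),\ldots,f_{m,v}(\lambda)\bigr)=0
$$
for all $v$ in a set $V\subseteq V_\lambda$ with $\dens V>0$. Then there is a polynomial $\widetilde Q\in\K[x,Y_1,\ldots,Y_m]$, of total degree $e$ in $Y=(Y_1,\ldots,Y_m)$, such that
$$
\widetilde Q\bigl(x,f_1(x),\ldots,f_m(x)\bigr)=0\qquad\text{and}\qquad\widetilde Q(\lambda,Y)=Q(Y).
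$$
\end{theorem}

\begin{remark}
By Lemma~\ref{values}, any such $\widetilde Q$ yields a relation at all but finitely many $v\in V_\lambda$. So the set on which a given relation holds is either cofinite in $V_\lambda$ or of density zero. If $f_1,\ldots,f_m$ are algebraically independent over $\K(x)$, the second case occurs for every $Q\neq0$. If $1,f_1,\ldots,f_m$ are linearly independent over $\K(x)$, it occurs for every $Q$ of degree one. The field $\K$ may be enlarged freely, so $Q$ can have any algebraic coefficients.
\end{remark}

\begin{theorem}\label{lower}
Let $\lambda\in\K\setminus\Q$ be regular. Suppose that $m\ge2$, that $f_1=1$, and that $f_1,\ldots,f_m$ are linearly independent over $\K(x)$. For each $\theta$ with $0<\theta<1/m$ there is a number $H_0$ with the following property. If $H\ge H_0$ and $w\in\Z_\K^m\setminus\{0\}$ satisfies $\prod_{v\in V_\infty}|w|_v^{n_v}\le H$, then some $v\in V_\lambda$ with
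$$
(\log H)^\theta<p\le\log H
$$
satisfies
$$
\bigl|w_1f_{1,v}(\lambda)+\ldots+w_mf_{m,v}(\lambda)\bigr|_v>H^{-m(\log p)/p}.
$$
\end{theorem}

Both proofs start from a linear form $R=P_1f_1+\ldots+P_mf_m$ whose polynomial coefficients have degree at most $T$, and which vanishes at $x=\infty$ to order nearly $(m-1)T$. In the bases $\pi_j$ and $\eps_n$, the linear equations expressing this have height $e^{O(T)}$, so Siegel's lemma is efficient. The number $\lambda$ plays no part in the construction. At $\lambda$ and its first shifts we have, roughly,
$$
|P_i|_v\le|T!|_v^{-1},\qquad|R|_v\le|T!|_v^{m-1},\qquad v\in V_\lambda,
$$
while the other valuations contribute only $e^{O(T)}$ in total.

Shifting by \eqref{system} gives further forms, and a determinant shows that $m$ of the first few are independent at $\lambda$. Now suppose that the linear relations holding on $V$ form a space of codimension $\rho$. The product formula leads to
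$$
\rho\ge m\cdot\dens V.
$$
We apply this inequality to the monomials of large degree in the $f_i$. A relation that does not lift would make the ratio $\rho/m$ tend to zero, and this proves Theorem~\ref{main}. For Theorem~\ref{lower} we take $T$ close to $\log H$.

\section{Pad\'e approximations}\label{sec:pade}

From here to the end of Section~\ref{sec:rank}, we assume that $f$ and $\lambda$ are as in Theorem~\ref{lower}. We fix $\eta\in(0,1/2)$, let $T$ be a sufficiently large integer, and put
$$
S=\lfloor(m-1-\eta)T\rfloor.
$$
Implied constants may depend on $\K$, $f$, $A$, $\lambda$ and $\eta$, and on nothing else.

\begin{proposition}\label{pade}
There are $p_{i,j}\in\Z_\K$, not all zero, with $|p_{i,j}|_v\le e^{O(T)}$ for $v\in V_\infty$, such that the polynomials $P_i=\sum_{j=0}^Tp_{i,j}\pi_j$ satisfy
$$
R:=\sum_{i=1}^mP_if_i=\sum_{n\ge S}r_n\eps_n.
$$
Moreover, if $v\in V_0$ and $p\nmid c$, then
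\begin{equation}\label{rn}
|r_n|_v\le(c(n+T+1))^c.
\end{equation}
\end{proposition}

\begin{proof}
For $j\le n$, cancelling $(x)_j$ and using \eqref{shift} gives
\begin{equation}\label{case1}
\pi_j\eps_n=\binom nj\sigma^j\eps_{n-j}=\binom nj\sum_{k=0}^j(-1)^k\binom jk\eps_{n-j+k}.
\end{equation}
For $j>n$, put $l=j-n-1$. Cancelling $(x)_{n+1}$ and using Vandermonde's identity gives
\begin{equation}\label{case2}
\pi_j\eps_n=\gamma_{n,l}\,\pi_l(x+n+1)=\gamma_{n,l}\sum_{k=0}^l\binom{n+k}{k}\pi_{l-k}.
\end{equation}
We require the coefficients of $\pi_0,\ldots,\pi_T$ and $\eps_0,\ldots,\eps_{S-1}$ in $R$ to vanish. These are at most $(m-\eta)(T+1)$ linear equations in $m(T+1)$ unknowns. By \eqref{case1} and \eqref{case2}, they involve only the constant terms of the $f_i$ and their coefficients of index less than $S+T\le mT$. Multiply the equations by $d_{mT}L(T)$ and by a common denominator of the constant terms. Their coefficients then lie in $\Z_\K$ and have conjugates of size $e^{O(T)}$. Siegel's lemma \cite[Ch.~I, \S2]{Lang}, with exponent at most $m/\eta$, provides the $p_{i,j}$.

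By \eqref{case1}, $r_n$ is a $\Z_\K$-linear combination of coefficients of the $f_i$ of index at most $n+T$. So \eqref{rn} follows from \eqref{coeff}.
\end{proof}

\section{Linear forms and product formula}\label{sec:forms}

Define a bijective $\sigma$-semilinear map $\tau$ on row vectors $u\in\K(x)^m$ by $\tau u=u(x+1)A(x)$. By \eqref{system}, $(\tau u)f=\sigma(uf)$. For $P=(P_1,\ldots,P_m)$ we get
\begin{equation}\label{iterate}
\tau^hP=P(x+h)A(x+h-1)\cdots A(x),\qquad(\tau^hP)f=\sigma^hR.
\end{equation}
Since $\lambda$ is regular, the row $b_h=(\tau^hP)(\lambda)\in\K^m$ is defined for every $h\ge0$. After clearing denominators in \eqref{iterate}, Lemma~\ref{values} gives
\begin{equation}\label{s}
s_{h,v}:=b_hf_v(\lambda)=R_v(\lambda+h),\qquad v\in V_\lambda,\ p\nmid c.
\end{equation}

Let $0\le k<m$, and let $w^{(1)},\ldots,w^{(k)}\in\Z_\K^m$ be linearly independent rows. Put
$$
\Lambda_{l,v}=w^{(l)}f_v(\lambda),\qquad\mathcal M=\prod_{l=1}^k\prod_{v\in V_\infty}|w^{(l)}|_v^{n_v}.
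$$
For a set $E$ of $m-k$ indices, let $W\in\K$ be the determinant with rows $w^{(1)},\ldots,w^{(k)}$ and $b_h$, $h\in E$. Choose numbers $B_v\ge1$, almost all equal to $1$, with $|b_h|_v\le B_v$ for $h\in E$. Then
$$
|W|_v\le B_v^{m-k}\quad(v\in V_0),\qquad|W|_v\le m!\,B_v^{m-k}\prod_{l=1}^k|w^{(l)}|_v\quad(v\in V_\infty).
$$

As in \cite{MZ,Seppala}, we use a better bound on a chosen collection of valuations and keep these trivial bounds elsewhere. Let $V\subseteq V_\lambda$ be finite, with $p\nmid c$ for $v\in V$. For $v\in V$, add to the first column of $W$ the $j$th column multiplied by $f_{j,v}(\lambda)$, for $j=2,\ldots,m$. Since $f_1=1$, the new first column consists of the $\Lambda_{l,v}$ and the $s_{h,v}$. Expansion along it gives
$$
|W|_v\le B_v^{m-k}Z_v,\qquad Z_v:=\max\Bigl(\max_l|\Lambda_{l,v}|_v,\ \max_{h\in E}\frac{|s_{h,v}|_v}{B_v}\Bigr).
$$
If $W\neq0$, the product formula \eqref{product} now yields
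\begin{equation}\label{basic}
-\sum_{v\in V}n_v\log Z_v\le\log(m!\,\mathcal M)+(m-k)\sum_vn_v\log B_v.
\end{equation}
The height of $b_h$ grows with $h$, so we need a non-zero $W$ built from small indices.

\section{Determinant}\label{sec:det}

This section proves the analogue of Shidlovski\u\i's lemma \cite[Ch.~3]{Shidlovskii} for the system \eqref{system}.

\begin{lemma}\label{lines}
Let $\tau$ be an injective $\sigma$-semilinear map of a finite-dimensional $\K(x)$-vector space into itself. There is a finite-dimensional $\K$-subspace $\mathcal U$ that contains a generator of every $\tau$-stable line.
\end{lemma}

\begin{proof}
Choose a maximal $\K(x)$-linearly independent family $u_1,\ldots,u_t$ of vectors with $\tau u_i=e_iu_i$, where $e_i\in\K(x)\setminus\{0\}$. By maximality, each stable line has a generator $u=\sum y_iu_i$ with $y_j=1$ for some $j$. Comparing coefficients of $u_j$ shows that $\tau u=e_ju$. Hence $e_i\,\sigma y_i=e_jy_i$ for all $i$. For given $i$ and $j$, the solutions $y\in\K(x)$ of $e_i\,\sigma y=e_jy$ form a $\K$-space of dimension at most one, because a periodic rational function is constant. Let $\mathcal U$ be spanned by the corresponding vectors $yu_i$, for all $i$ and $j$.
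\end{proof}

\begin{lemma}\label{det}
The determinant $\Delta=\det(P,\tau P,\ldots,\tau^{m-1}P)\in\K(x)$ is non-zero and has at most $\eta T+O(1)$ zeros.
\end{lemma}

\begin{proof}
Let $r\ge1$ be maximal such that
$$
\omega=P\wedge\tau P\wedge\ldots\wedge\tau^{r-1}P\neq0.
$$
Then $\omega$ spans a $\tau$-stable line in $\bigwedge^r\K(x)^m$. By Lemma~\ref{lines}, $\omega=yu$, where $y\in\K(x)$ and $u\neq0$ lies in a finite-dimensional $\K$-space $\mathcal U_r$ that depends only on $A$ and $r$. By \eqref{iterate}, there is a non-zero polynomial $D$, independent of $T$, such that $D\omega$ has polynomial entries. Thus $\deg D+\deg y+\deg u\ge0$, and so
\begin{equation}\label{degy}
\deg y\ge-O(1).
\end{equation}

Let $\iota$ denote contraction with the vector $f$. If $u_I$ are the coordinates of $u$, then those of $\iota u$ are the sums $\sum_{i\notin J}\pm u_{J\cup\{i\}}f_i$ with $\#J=r-1$. The $f_i$ are linearly independent over $\K(x)$, so $\iota$ is injective on $\mathcal U_r$. On the non-zero elements of a finite-dimensional $\K$-space, the degree takes only finitely many values. Hence $\deg\iota u\ge-O(1)$.

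On the other hand, \eqref{iterate} gives
$$
y\,\iota u=\iota\omega=\sum_{h=0}^{r-1}(-1)^h\,\sigma^hR\bigwedge_{0\le j<r,\ j\neq h}\tau^jP.
$$
Here $\deg\sigma^hR<-S$ and $\deg\tau^jP\le T+O(1)$. It follows that
$$
\deg y\le(r-1)T-S+O(1)=(r-m+\eta)T+O(1).
$$
For large $T$, this and \eqref{degy} force $r=m$. Then $D\Delta$ is a non-zero polynomial of degree at most $\eta T+O(1)$.
\end{proof}

\begin{lemma}\label{nonzero}
There is an integer $h_1\le\eta T+O(1)$ such that the rows $b_h$, $0\le h\le h_1$, span $\K^m$. Consequently, for any independent rows $w^{(1)},\ldots,w^{(k)}$, some $E\subseteq\{0,\ldots,h_1\}$ gives $W\neq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{det}, we have $\Delta(\lambda+h)\neq0$ for some integer $h$ with $0\le h\le\eta T+O(1)$. By \eqref{iterate},
$$
\det(b_h,\ldots,b_{h+m-1})=\Delta(\lambda+h)\prod_{j=0}^{h-1}\det A(\lambda+j).
$$
This is non-zero because $\lambda$ is regular. Take $h_1=h+m-1$.
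\end{proof}

\section{Estimates and proof of Theorem \ref{main}}

\subsection{Polynomials and remainders}

\begin{lemma}\label{estimates}
There are numbers $B_v\ge1$, almost all equal to $1$, such that $|b_h|_v\le B_v$ for $0\le h\le h_1$ and
\begin{equation}\label{sumB}
\sum_vn_v\log B_v\le(\delta+c_0\eta)T\log T+O(T),
\end{equation}
where $c_0$ depends only on $A$ and $\lambda$. For $v\in V_\lambda$ with $p\le T$ and $p\nmid c$, they also satisfy
\begin{equation}\label{small}
\log\frac{|s_{h,v}|_v}{B_v}\le-(m-\eta)T\,\frac{\log p}{p}+O(\log T),\qquad 0\le h\le h_1.
\end{equation}
\end{lemma}

\begin{proof}
For $v\in V_0$, put
$$
C_v=\begin{cases}
1&\text{if }\lambda\in\Z_p,\\
\max(1,|\lambda|_v)^T\,p^{T/(p-1)}&\text{if }\lambda\notin\Z_p\text{ and }p\le T,\\
\max(1,|\lambda|_v)^T&\text{if }\lambda\notin\Z_p\text{ and }p>T.
\end{cases}
$$
Each $\pi_j$ maps $\Z_p$ into $\Z_p$, and $|j!|_p\ge p^{-j/(p-1)}$. Hence $|P(\lambda+h)|_v\le C_v$ for all $h\in\Z$. For $v\in V_\infty$ and $j,h\le T$, we have $|\pi_j(\lambda+h)|_v\le2^{|\lambda|_v+h+j}$. As $h_1\le T$, we can choose $C_v\ge1$ of size $e^{O(T)}$ with $m^h|P(\lambda+h)|_v\le C_v$ for $0\le h\le h_1$.

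By \eqref{iterate}, the numbers
$$
B_v=C_v\prod_{j=0}^{h_1-1}\max(1,|A(\lambda+j)|_v)
$$
bound $|b_h|_v$. Only finitely many $v\in V_0\setminus V_\lambda$ have $\lambda\notin\Z_p$, so \eqref{mertens} gives
$$
\sum_vn_v\log C_v\le\delta T\log T+O(T).
$$
The entries of $A(\lambda+j)$ are values of fixed rational functions at a point of logarithmic height $O(\log(j+2))$. Therefore
$$
\sum_vn_v\log\max(1,|A(\lambda+j)|_v)\le c_0\log(j+2).
$$
Summing over $j<h_1\le\eta T+O(1)$ proves \eqref{sumB}.

Now let $v\in V_\lambda$, $p\le T$ and $p\nmid c$. We use \eqref{s}, Lemma~\ref{values}, \eqref{rn} and the inequality $|n!|_v\le p^{1-n/p}$:
$$
|s_{h,v}|_v\le N_v(R)\le\sup_{n\ge S}|r_n\,n!|_v\le\sup_{n\ge S}\,(c(n+T+1))^c\,p^{1-n/p}.
$$
For large $T$ we have $(\log p)/p\ge c/T$ for all $p\le T$. The expression under the last supremum then decreases with $n$, so $|s_{h,v}|_v\le T^{O(1)}p^{-S/p}$. Since $B_v\ge p^{T/p}$, we obtain \eqref{small}.
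\end{proof}

\subsection{Linear relations}\label{sec:rank}

\begin{proposition}\label{key}
Let $w^{(1)},\ldots,w^{(k)}$ be as in Section~\ref{sec:forms}. Let $V\subseteq V_\lambda$ be a set of valuations with $p\le T$ and $p\nmid c$, such that $|\Lambda_{l,v}|_v\le p^{-mT/p}$ for all $l$ and all $v\in V$. Then
$$
(m-\eta)\,T\,M(V,T)\le\log\mathcal M+(m-k)(\delta+c_0\eta)\,T\log T+O(T).
$$
\end{proposition}

\begin{proof}
Choose $E$ by Lemma~\ref{nonzero} and the $B_v$ by Lemma~\ref{estimates}. For $v\in V$, the right side of \eqref{small} bounds $\log Z_v$. There are $O(T/\log T)$ primes $p\le T$, so the error terms add up to $O(T)$. The claim follows from \eqref{basic} and \eqref{sumB}.
\end{proof}

\begin{corollary}\label{rank}
Let $V\subseteq V_\lambda$. Let $U\subseteq\K^m$ be a subspace of codimension $\rho$ such that $wf_v(\lambda)=0$ for all $w\in U$ and $v\in V$. Then
$$
m\cdot\dens V\le\delta\rho.
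$$
This remains true for $m=1$, $f_1=1$.
\end{corollary}

\begin{proof}
We may assume that $\dens V>0$. Since $f_1=1$, we have $(1,0,\ldots,0)\notin U$, so $\rho\ge1$. For $m=1$ the claim now follows from \eqref{mertens}. For $m\ge2$, apply Proposition~\ref{key} to a basis of $U$ in $\Z_\K^m$ and to those $v\in V$ with $p\le T$ and $p\nmid c$. Dividing by $T\log T$ and letting $T\to\infty$ gives $(m-\eta)\dens V\le\rho(\delta+c_0\eta)$. Finally let $\eta\to0$.
\end{proof}

\subsection{Lifting}

Let $f$ and $\lambda$ now be as in Theorem~\ref{main}. We adjoin $f_0=1$ to $f$, enlarge $A$ by a diagonal entry $1$, and write $Y=(Y_0,\ldots,Y_m)^T$. Let $\mathfrak P$ be the kernel of the homomorphism of $\K[x]$-algebras
$$
\K[x][Y]\to\Laur[z],\qquad Y_i\mapsto zf_i.
$$
It is generated by the functional relations that are homogeneous in $Y$. The part of degree $k$ of $\mathcal A=\K[x][Y]/\mathfrak P$ is a finitely generated torsion-free $\K[x]$-module, so it is free. Let $\varphi(k)\ge1$ be its rank. For large $k$, $\varphi(k)$ is a polynomial in $k$.

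For $\mu\in\K$, let $I_\mu\subseteq\K[Y]$ be the image of $\mathfrak P$ under $x\mapsto\mu$. The graded ring $\K[Y]/I_\mu=\mathcal A/(x-\mu)\mathcal A$ has Hilbert function $\varphi$. The next lemma rests on the regularity of a field extension, a device also used in Mahler's method \cite{AF}.

\begin{lemma}\label{prime}
The ideal $I_\lambda$ is prime.
\end{lemma}

\begin{proof}
The field $\mathcal L=\K(x,f_1,\ldots,f_m)\subseteq\Laur$ satisfies $\sigma\mathcal L=\mathcal L$. Let $\mathcal E$ be the algebraic closure of $\K(x)$ in $\mathcal L$. It is finite over $\K(x)$, and $\sigma\mathcal E=\mathcal E$. As $\K$ is algebraically closed in $\Laur$, the field $\mathcal E$ corresponds to a geometrically irreducible cover of the projective $x$-line. The finite branch points of this cover form a finite set invariant under $x\mapsto x+1$, so there are none. The cover is therefore trivial, and $\mathcal E=\K(x)$.

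Thus $\K(x)$ is algebraically closed in the fraction field $\mathcal L(z)$ of $\mathcal A$. In characteristic zero, this means that the generic fibre of $\operatorname{Spec}\mathcal A\to\operatorname{Spec}\K[x]$ is geometrically integral. The points with geometrically integral fibre form a constructible set \cite[Th\'eor\`eme 9.7.7]{EGA}. Hence $I_\mu$ is prime for all but finitely many $\mu\in\K$.

Let $\mu$ be regular, and let $D$ be the least common denominator of the entries of $A$. If $F\in\mathfrak P$ is homogeneous of degree $k$, then $D(x)^kF(x+1,A(x)Y)\in\mathfrak P$ by \eqref{system}. Since $D(\mu)\neq0$, the invertible substitution $Y\mapsto A(\mu)Y$ maps $I_{\mu+1}$ into $I_\mu$. It maps onto $I_\mu$ because the Hilbert functions agree. So the rings $\K[Y]/I_{\lambda+h}$, $h\ge0$, are all isomorphic, and they are domains for large $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
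Homogenise $Q$ with $Y_0$ to a form of degree $e$, again denoted by $Q$. It suffices to show that $Q\in I_\lambda$. Indeed, $Q$ is then the specialisation of a form of degree $e$ in $\mathfrak P$, and we set $Y_0=1$ in that form.

Suppose that $Q\notin I_\lambda$, and put $J=I_\lambda+(Q)$. By Lemma~\ref{values} and the hypothesis, every element of $J$ vanishes at $f_v(\lambda)$ for $v\in V$. By Lemma~\ref{prime}, $Q$ is not a zero divisor modulo $I_\lambda$. So, for $k\ge e$, the part of degree $k$ of $\K[Y]/J$ has dimension $\varphi(k)-\varphi(k-e)$. Fix $k$ so large that
\begin{equation}\label{hilbert}
\varphi(k)-\varphi(k-e)<\varphi(k)\cdot\dens V.
\end{equation}

Let $N=\varphi(k)$. Choose monomials $F_1=Y_0^k,F_2,\ldots,F_N$ of degree $k$ such that the series $g_i=F_i(f)$ form a basis of the $\K(x)$-span of all monomials of degree $k$ in $f_0,\ldots,f_m$. The $g_i$ are arithmetic by Lemma~\ref{ring}, and $g_1=1$. Their span is mapped onto itself by $\sigma$, so they satisfy a system of the form \eqref{system}. Fix $h\ge0$ so large that $\lambda+h$ is regular for this system. Replacing $\lambda$ by $\lambda+h$ changes neither $V_\lambda$ nor $\delta$.

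Put $A_h=A(\lambda+h-1)\cdots A(\lambda)$. Lemma~\ref{values} gives $g_{i,v}(\lambda+h)=F_i(A_hf_v(\lambda))$. Therefore every element $w$ of
$$
U=\Bigl\{w\in\K^N:\sum_{i=1}^Nw_iF_i(A_hY)\in J\Bigr\}
$$
satisfies $\sum_iw_ig_{i,v}(\lambda+h)=0$ for $v\in V$. The codimension of $U$ is at most $\varphi(k)-\varphi(k-e)$. Corollary~\ref{rank}, applied to $g_1,\ldots,g_N$ at $\lambda+h$, now contradicts \eqref{hilbert}.
\end{proof}

\section{Lower bound: proof of Theorem \ref{lower}}

Since $m(1-\theta)>m-1$ and $\delta>0$, we can fix $\eta\in(0,1/2)$ such that
\begin{equation}\label{etachoice}
(m-\eta)(1-\theta)\delta>(m-1)(\delta+c_0\eta).
\end{equation}
Let $T=\lfloor\log H\rfloor$, and let $V$ consist of the $v\in V_\lambda$ with $(\log H)^\theta<p\le T$. For large $H$ none of these primes divides $c$, and \eqref{mertens} gives
$$
M(V,T)=(1-\theta)\delta\log T+O(1).
$$
If the conclusion of the theorem fails for $w$, then $|wf_v(\lambda)|_v\le p^{-mT/p}$ for all $v\in V$. We apply Proposition~\ref{key} with $k=1$ and $w^{(1)}=w$. As $\log\mathcal M\le\log H<T+1$, it gives
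$$
(m-\eta)(1-\theta)\delta\,T\log T\le(m-1)(\delta+c_0\eta)\,T\log T+O(T).
$$
By \eqref{etachoice}, this bounds $T$, and hence $H$, independently of $w$. \qed

\section{Corollaries and examples}\label{sec:examples}

\subsection{Lerch and Hurwitz zeta values}

Let $\beta\in\K\setminus\{0\}$ and $s\in\Z_{\ge1}$, with $(\beta,s)\neq(1,1)$. Define
$$
\Phi_{\beta,1}=\frac1{1-\beta}\sum_{n=0}^\infty\Bigl(\frac{\beta}{\beta-1}\Bigr)^n\eps_n\quad(\beta\neq1),\qquad
\Phi_{1,2}=\sum_{n=0}^\infty\frac{\eps_n}{n+1},\qquad
\Phi_{\beta,s+1}=-\frac1s\,\Phi_{\beta,s}'.
$$
These series are arithmetic by Lemma~\ref{ring}. They satisfy
\begin{equation}\label{lerch}
\Phi_{\beta,s}(x)-\beta\,\Phi_{\beta,s}(x+1)=x^{-s}.
\end{equation}
For $\Phi_{\beta,1}$ this follows from $\sigma\eps_n=\eps_n-\eps_{n+1}$, for $\Phi_{1,2}$ from \eqref{mult} with $k=n=0$, and for the others by differentiation. Thus $\Phi_{\beta,s}$ is the formal counterpart of Lerch's sum $\sum_{k\ge0}\beta^k(x+k)^{-s}$, and $\Phi_{1,s}$ is that of the Hurwitz zeta function.

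\begin{corollary}\label{corlerch}
Let $\lambda\in\K\setminus\Q$, and let $(\beta_1,s_1),\ldots,(\beta_m,s_m)$ be distinct pairs as above. For every non-zero $Q\in\K[Y_1,\ldots,Y_m]$, the set of $v\in V_\lambda$ with
$$
Q\bigl((\Phi_{\beta_1,s_1})_v(\lambda),\ldots,(\Phi_{\beta_m,s_m})_v(\lambda)\bigr)=0
$$
has density zero.
\end{corollary}

\begin{proof}
By \eqref{lerch}, the series $1$ and $y_i=\Phi_{\beta_i,s_i}$ satisfy a system \eqref{system} for which every irrational number is regular. By Theorem~\ref{main}, it suffices to prove that the $y_i$ are algebraically independent over $\K(x)$. We use the familiar argument of Ostrowski and Kolchin.

For $F\in\K(x)[Y]$, let $F^*$ be obtained by replacing $x$ with $x+1$ in the coefficients and then $Y_i$ with $(Y_i-x^{-s_i})/\beta_i$. If $F(y)=0$, then $F^*(y)=0$. Suppose that a non-zero such $F$ exists. Take it monic, with least possible leading monomial $Y^a$ in the graded lexicographic order. Minimality gives $F^*=\beta^{-a}F$, in multi-index notation.

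Write $Y^a=Y_jY^b$, and put $F_1=\partial^bF/\partial Y^b$. Then $F_1=u_0+\sum_iu_iY_i$ with $u_i\in\K(x)$ and $u_j\neq0$, and $\beta_jF_1^*=F_1$. The coefficients of $Y_i$ give $\beta_j\,\sigma u_i=\beta_iu_i$. Comparing leading terms at infinity, we see that $u_i\neq0$ forces $\beta_i=\beta_j$, and then $u_i\in\K$. The constant terms now give
$$
\beta_ju_0(x+1)-u_0(x)=\sum_{i:\ \beta_i=\beta_j}u_ix^{-s_i}.
$$
The exponents $s_i$ in this sum are distinct, so the right side has exactly one pole, at $0$. Hence $u_0$ has a pole in $\Z$. If $k_1$ and $k_2$ are its least and greatest integer poles, the left side has poles at both $k_1-1$ and $k_2$. This is a contradiction.
\end{proof}

We can now answer the question about the series \eqref{G}.

\begin{corollary}
Let $\lambda\in\K\setminus\Q$, and let $\alpha_1,\ldots,\alpha_m\in\K\setminus\{0,1\}$ be distinct. For every non-zero $Q\in\K[Y_1,\ldots,Y_m]$, we have
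$$
Q\bigl(G_v(\alpha_1),\ldots,G_v(\alpha_m)\bigr)\neq0
$$
for all $v\in V_\lambda$ outside a set of density zero. In particular, these sums satisfy no global algebraic relation.
\end{corollary}

\begin{proof}
The numbers $\beta_i=\alpha_i/(\alpha_i-1)$ are distinct and different from $0$ and $1$, and
$$
G_v(\alpha_i)=(\lambda-1)(1-\beta_i)\,(\Phi_{\beta_i,1})_v(\lambda-1).
$$
Apply Corollary~\ref{corlerch} at $\lambda-1$.
\end{proof}

The relation $G_v(1)=(\lambda-1)/(\lambda-2)$ comes from the identity $\sum_n\eps_n=1/(x-1)$, which is a case of \eqref{shift}.

\begin{example}
Let $\beta$ be a primitive sixth root of unity, $\K=\Q(i,\beta)$ and $\lambda=i$. Every valuation above a prime $p\equiv3\pmod4$ lies in $V_\lambda$. We have
$$
\frac{(2n)!}{x\prod_{k=1}^n(k^2-x^2)}=(-1)^n\sigma^{-n}(1-\sigma)^{2n}\eps_0.
$$
Summing the geometric series of operators gives
$$
\sum_{n=0}^\infty\frac{(2n)!}{x\prod_{k=1}^n(k^2-x^2)}=\frac{\sigma}{1-\sigma+\sigma^2}\,\eps_0=\frac{\Phi_{\beta,1}-\Phi_{1/\beta,1}}{\beta-1/\beta}.
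$$
The left side also converges in $\mathcal H_v$, so it may be evaluated term by term at $x=i$. Corollary~\ref{corlerch} gives the following statement. For any non-zero $Q\in\Z[Y]$, the primes $p\equiv3\pmod 4$ for which
$$
Q\biggl(\sum_{n=0}^\infty\frac{(2n)!}{(1^2+1)(2^2+1)\cdots(n^2+1)}\biggr)=0\quad\text{in }\Z_p
$$
satisfy $\sum_{p\le X}(\log p)/p=o(\log X)$.
\end{example}

\subsection{Hypergeometric series}

Let $\alpha\in\K$, $a_1,\ldots,a_{q+1}\in\Q$ and $b_1,\ldots,b_{q-1}\in\Q\setminus\Z_{\le0}$. Then
$$
F(x):={}_{q+1}F_q(a_1,\ldots,a_{q+1};b_1,\ldots,b_{q-1},x\mid\alpha)=1+\sum_{n=1}^\infty nc_n\eps_{n-1},\qquad
c_n=\frac{\alpha^n\prod_i(a_i)_n}{n!^2\prod_j(b_j)_n}.
$$
For fixed $a\in\Q$ and $b\in\Q\setminus\Z_{\le0}$, there is an integer $c$ such that the denominator of $(a)_n/(b)_n$ divides $c^{n+1}L(c(n+1))$ for all $n$; this is Siegel's classical estimate \cite[Ch.~5]{Shidlovskii}. Hence $F$ is arithmetic.

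Let $\mathcal B:\Laur/\K[x]\to\K[[u]]$ be the isomorphism sending $\sum a_n\eps_n$ to $\sum a_nu^n$, and put $t=1-u$. By \eqref{shift} and \eqref{case1}, $\mathcal B$ turns $\sigma$ into multiplication by $t$, and multiplication by $x$ into $\vartheta=-t\,d/dt$. For polynomials $p_j$, we therefore have
\begin{equation}\label{mellin}
\sum_jp_j(x)\,\sigma^jF\in\K[x]\quad\Longleftrightarrow\quad\sum_jp_j(\vartheta)\,(t^j\mathcal BF)=0.
\end{equation}
The series $\mathcal BF$ is the derivative of $\sum c_nu^n$, so it satisfies a non-trivial equation of the second kind. Thus $1$ and the shifts of $F$ span a finite-dimensional space over $\K(x)$, and Theorem~\ref{main} applies to any basis chosen among them. For $q=1$ we get an explicit statement.

\begin{corollary}
Let $a,b\in\Q\setminus\Z$, $\alpha\in\K\setminus\{0,1\}$ and $\lambda\in\K\setminus\Q$. If $w_0,w_1,w_2\in\K$ are not all zero, then
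$$
w_0+w_1\cdot{}_2F_1(a,b;\lambda\mid\alpha)+w_2\cdot{}_2F_1(a,b;\lambda+1\mid\alpha)\neq0\quad\text{in }\K_v
$$
for all $v\in V_\lambda$ outside a set of density zero.
\end{corollary}

\begin{proof}
Let $F(x)={}_2F_1(a,b;x\mid\alpha)$. Gauss's contiguous relation \cite[15.5.18]{DLMF} reads
\begin{multline*}
x(x-1)(\alpha-1)F(x-1)+x\bigl(x-1-(2x-a-b-1)\alpha\bigr)F(x)\\
+(x-a)(x-b)\alpha F(x+1)=0.
\end{multline*}
It holds coefficientwise in $\alpha$, and hence in $\Laur$. So $(F,\sigma F)^T$ satisfies a system \eqref{system} for which every irrational number is regular. By Theorem~\ref{main}, it remains to show that $1$, $F$ and $\sigma F$ are linearly independent over $\K(x)$.

Suppose not, and embed $\K$ in $\C$. By \eqref{mellin}, the function
$$
g=\mathcal BF=\frac{d}{du}\,{}_2F_1(a,b;1\mid\alpha u)
$$
is annihilated by a non-zero operator $p_0(\vartheta)+p_1(\vartheta)t$. Its leading coefficient is a power of $t$ times a polynomial of degree at most one. Hence the analytic continuations of $g$ have at most one finite singular point with $t\neq0$.

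Since $a,b\notin\Z$, the hypergeometric equation with parameters $(a,b;1)$ has irreducible monodromy. So the continuations of $g$ span the derivatives of all its solutions. One solution is logarithmic at $u=0$. Some solution is also singular at $u=1/\alpha$, because otherwise the monodromy group would be cyclic. This gives two distinct non-zero singular points, $t=1$ and $t=1-1/\alpha$, a contradiction.
\end{proof}

\end{document}
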